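\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Spectral Functions of Two-Dimensional Interacting Bosons\\ on the Sound Cone at Zero Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known infrared form of the Green's function of a two-dimensional Bose superfluid fails for $|\omega-ck|\sim k^3$. This window contains the phonon peak, and all loop orders contribute to it with the same power of $k$. We construct the scattering states of the Hamiltonian that governs it, for any number of quasiparticles and any coupling, and find the form factors of the boson field. The transverse and longitudinal spectral functions follow as explicit series, complete to all orders of perturbation theory. The quasiparticles do not scatter, and their two-particle form factors are Legendre functions. The inverse-square-root singularity of the longitudinal function is replaced by a scaling form of order $k^{-2}$.
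\end{abstract}

\maketitle

The Bogoliubov theory \cite{B} assigns a linear spectrum to interacting bosons, but its corrections are infrared (IR) divergent. Gavoret and Nozi\`eres \cite{GN} identified the leading sound pole, and the longitudinal correlation function was later found to be singular \cite{NN,Popov}. Castellani, Di Castro, Pistolesi, and Strinati \cite{CDPS} established both results to all orders of perturbation theory (PT) by means of the renormalization group and Ward identities. In dimension $d=2$ and at real frequencies, the transverse and longitudinal propagators read
\begin{equation}
{\cal G}_{tt}=\frac{n_0mc^2}{n}\,\frac1{c^2k^2-\omega^2},\qquad
{\cal G}_{ll}=\frac{n_0m^2c^2}{16n^2\sqrt{c^2k^2-\omega^2}} .
\label{old}
\end{equation}
Here $\hbar=1$, $m$ is the mass, $c$ the sound velocity, $n$ the density, and $n_0$ the condensate density.

Equations (\ref{old}) hold for $k\to0$ at fixed $\omega/ck\ne1$. Near the cone, each loop of almost collinear phonons brings a factor proportional to $k^{9/2}|\omega-ck|^{-3/2}$. For $|\omega-ck|\sim k^3$ no loop is suppressed by a power of $k$, so the IR limit of the line shape remains to be found. It has been studied with the golden rule \cite{CB} and with truncated flow equations \cite{Dupuis,SHK}. A related failure of the golden rule at low temperature was found in Ref.~\cite{CSS}, and the one-dimensional problem was solved in Ref.~\cite{IG}.

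In this paper we determine the two spectral functions in this window. We proceed as follows: (\emph{i}) Power counting reduces the problem to the quantum Kadomtsev--Petviashvili (KP) Hamiltonian in the plane; (\emph{ii}) Its scattering states and form factors are obtained exactly from Dunkl operators; (\emph{iii}) These states are shown to be complete to all orders of PT, which is also the sense in which Eqs.~(\ref{old}) are exact.

The quantum KP Hamiltonian was introduced on a cylinder by Kozlowski, Sklyanin, and Torrielli \cite{KST}, who verified a Bethe ansatz up to eight units of momentum (see also Ref.~\cite{PT}). Our construction is inspired by the classical relation between KP and the Calogero model \cite{KSW}. To our knowledge, the multiparticle states in the plane and their form factors have not been given before.

We consider an isotropic, Galilean invariant superfluid, and use the hydrodynamic description in terms of the phase $\theta$ and the density fluctuation $\delta n$ \cite{Popov}. Let the external momentum point along $x$. Waves traveling close to this direction have
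\begin{equation}
\theta=i\sqrt{\frac{mc}{4\pi n}}\int_0^\infty\frac{dk}{\sqrt k}\left[a(k,y)e^{ikx}-{\rm H.c.}\right],\qquad
\delta n=\frac{n}{mc}\,\partial_x\theta ,
\label{modes}
\end{equation}
with $[a(k,y),a^\dagger(k',y')]=\delta(k-k')\delta(y-y')$. Their cubic energy density is $(1+u)mc^2\delta n^3/3n^2$, where $u=d\ln c/d\ln n$.

The scaling dimensions appropriate to the window are $[\partial_x]=1$, $[\partial_y]=2$, $[\partial_t+c\partial_x]=3$, and hence $[\theta]=1$. In the frame moving with velocity $c$, an energy density is marginal when its dimension is six. The marginal terms are $(\partial_y\theta)^2$, $(\partial_x^2\theta)^2$, and $(\partial_x\theta)^3$, and all other terms are irrelevant. Loops of phonons with momenta of order $k$ in other directions shift the frequency only by $O(k^4)$. Modes of much larger momentum renormalize the coefficients. After dividing the Hamiltonian by $c$ we are left with
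\begin{align}
H={}&\int dy\,dk\;a^\dagger\Big(-\frac{\partial_y^2}{2k}+\gamma k^3\Big)a\nonumber\\
&-\frac g2\int dy\,dk\,dk'\sqrt{kk'(k+k')}\,\big[a^\dagger(k,y)a^\dagger(k',y)a(k+k',y)+{\rm H.c.}\big].
\label{H}
\end{align}
The coupling $g=(1+u)/\sqrt{4\pi mcn}$, assumed nonzero, is fixed by thermodynamics. The dispersion coefficient $\gamma$ is the only further parameter. The same counting, applied to the boson field, gives
\begin{equation}
\psi_t=\sqrt{n_0}\,\theta,\qquad
\delta\psi_l=\frac{\sqrt{n_0}}2\Big(\frac{d\ln n_0}{d\ln n}\,\frac{\delta n}{n}-\theta^2\Big).
\label{fields}
\end{equation}
Both terms of $\delta\psi_l$ have dimension two and must be kept.

To state the result, let $\kappa$ be the unique positive root of $\kappa^3+6\gamma\kappa=g^2/2$. (A cubic of this type governs the two-body problem of Ref.~\cite{KST}.) Define
\begin{equation}
\beta=\frac{g^2}{2\kappa^3}=1+\frac{6\gamma}{\kappa^2}=b(1-b),\qquad Z=\frac{\pi\beta}{\sin\pi b},
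\label{par}
\end{equation}
with $b=\frac12-(\frac14-\beta)^{1/2}$, which is complex for $\beta>1/4$. Set $\omega=ck[1+2\kappa^2k^2(\varepsilon-\frac1{12})]$. Then, for $k\to0$ at fixed $\varepsilon$,
\begin{equation}
\frac1\pi{\rm Im}\,{\cal G}_{tt}=\frac{n_0m}{4n\kappa^2k^4}\,A_t(\varepsilon),\qquad
\frac1\pi{\rm Im}\,{\cal G}_{ll}=\frac{n_0m}{4n\kappa^2k^2}\,A_l(\varepsilon),\qquad
A_i=\sum_{N\ge1}A_i^{(N)},
\label{main}
\end{equation}
where
\begin{align}
A_i^{(N)}(\varepsilon)={}&\frac{2\pi Z^N}{N!\,\beta^{N-1}}\int\prod_{\alpha=1}^N\frac{dK_\alpha\,dv_\alpha}{2\pi}\,|F^i_N|^2\nonumber\\
&\times\delta\Big(1-\sum K_\alpha\Big)\,\delta\Big(\sum K_\alpha v_\alpha\Big)\,\delta\Big(\varepsilon-\frac1{12}-\sum E_\alpha\Big).
\label{AN}
\end{align}
Here $K_\alpha>0$, $v_\alpha$ is real, and $E_\alpha=K_\alpha v_\alpha^2-K_\alpha^3/12$. The form factors are
\begin{equation}
F^t_N=F_N,\qquad F^l_N=\frac{1+u}{8\pi n\kappa}\,L_N-\frac1{2mc}\,\frac{d\ln n_0}{d\ln n}\,F_N .
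\label{Fl}
\end{equation}
They are expressed through the points $p_\alpha=-K_\alpha/2+iv_\alpha$ and $q_\alpha=p_\alpha+K_\alpha$ by
\begin{equation}
F_N=\sum_{r\ge0}\ \sum_{\alpha_0\dots\alpha_r}\int_0^\infty\prod_{j=0}^rd\ell_j\,
\prod_{\alpha=1}^N\delta\Big(K_\alpha-\sum_{j:\,\alpha_j=\alpha}\ell_j\Big)
\prod_{j=1}^r\frac{-b}{s^{(j)}_{\alpha_{j-1}}-s^{(j)}_{\alpha_j}} .
\label{FN}
\end{equation}
Consecutive labels $\alpha_j\in\{1,\dots,N\}$ are different, and $s^{(j)}_\alpha=p_\alpha+\sum_{i<j,\,\alpha_i=\alpha}\ell_i$. In words, $N$ points move one at a time from $p_\alpha$ to $q_\alpha$, and each switch of the moving point costs one factor of the last product. The function $L_N$ is $F_N\sum_\alpha K_\alpha$ plus the sum (\ref{FN}) with one switch factor replaced by $1$ in all possible ways. Both sums converge absolutely for every $b$ when the $v_\alpha$ are distinct.

The term $A_i^{(N)}$ is the exact contribution, at any coupling, of the states with $N$ stable quasiparticles. We call these quasiparticles lumps, after the classical solitary waves \cite{JR}. Every partial sum in (\ref{main}) is therefore a lower bound. The full sum equals $A_i$ to all orders in $g$ at fixed $\kappa$, and finitely many $N$ contribute at each order.

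We now derive these statements. Put $\eta=2\kappa y$ and $\lambda=g/\kappa$, so that $\lambda^2=2\kappa\beta$. Write the $M$-phonon amplitude of a state as
\begin{equation}
\langle0|a(k_1,y_1)\cdots a(k_M,y_M)|\Psi\rangle={\cal N}\lambda^M\sqrt{k_1\cdots k_M}\;W_M .
\label{amp}
\end{equation}
The equation $H\Psi=2\kappa^2E\Psi$ becomes
\begin{align}
EW_M={}&\sum_i\Big[-\frac{\partial_{\eta_i}^2}{k_i}+\frac{\beta-1}{12}k_i^3\Big]W_M
-\sum_{i<j}(k_i+k_j)\,\delta(\eta_i-\eta_j)\,W_{M-1}\nonumber\\
&-\frac\beta2\sum_i\int_0^{k_i}d\ell\;\ell(k_i-\ell)\,W_{M+1}.
\label{Sch}
\end{align}
In $W_{M-1}$ the phonons $i$ and $j$ are merged. In $W_{M+1}$ the phonon $i$ is replaced by two phonons at $\eta_i$, with momenta $\ell$ and $k_i-\ell$.

To solve this hierarchy we introduce $N$ auxiliary variables $s_\alpha$, the transpositions $\sigma_{\alpha\alpha'}$, and the commuting Dunkl operators \cite{Dunkl}
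\begin{equation}
D_\alpha=\partial_\alpha-b\sum_{\alpha'\ne\alpha}\frac1{s_{\alpha\alpha'}}\,\sigma_{\alpha\alpha'},\qquad s_{\alpha\alpha'}=s_\alpha-s_{\alpha'} .
\end{equation}
On symmetric functions their power sums are the Calogero integrals
\begin{equation}
\sum D_\alpha^2=\sum\partial_\alpha^2+\beta\sum_{\alpha\ne\alpha'}s_{\alpha\alpha'}^{-2},\qquad
\sum D_\alpha^3=\sum\partial_\alpha^3+3\beta\sum_{\alpha\ne\alpha'}s_{\alpha\alpha'}^{-2}\,\partial_\alpha .
\label{Cal}
\end{equation}
Let $C=\sum s_\alpha^2/2$, $S=\sum s_\alpha^3/3$, and
\begin{equation}
O_k(\eta)=e^{-\eta C}\sum_\alpha e^{kD_\alpha}\,e^{\eta C}.
\end{equation}
At equal $\eta$ these operators commute. With a dot denoting $\partial_\eta$, they also satisfy, on symmetric functions,
\begin{align}
[\dot O_k,O_{k'}]&=-kk'\,O_{k+k'},\label{I1}\\
[S,O_k]&=-\frac{\ddot O_k}{k}+\frac{\beta-1}{12}k^3O_k-\frac\beta2\int_0^kd\ell\;\ell(k-\ell)\,O_\ell O_{k-\ell}.\label{I2}
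\end{align}

It suffices to prove these identities at $\eta=0$ and as power series in the momenta. The $s_\alpha$, $D_\alpha$, and $\sigma_{\alpha\alpha'}$ represent the rational Cherednik algebra faithfully, and $D_\alpha\to s_\alpha$, $s_\alpha\to-D_\alpha$ is an automorphism of that algebra which fixes the transpositions \cite{EG}. We may thus take $O_k=\sum e^{ks_\alpha}$, $C=\sum D_\alpha^2/2$, and $S=-\sum D_\alpha^3/3$. From (\ref{Cal}) and $\dot O=[O,C]$ we find
\begin{align*}
\dot O_k&=-k\sum e^{ks_\alpha}(\partial_\alpha+k/2),\\
\ddot O_k&=k^2\sum e^{ks_\alpha}(\partial_\alpha+k/2)^2+2\beta k\sum_{\alpha\ne\alpha'}e^{ks_\alpha}s_{\alpha\alpha'}^{-3},\\
[S,O_k]&=-k\sum e^{ks_\alpha}(\partial_\alpha+k/2)^2-\frac{k^3}{12}O_k-\beta k\sum_{\alpha\ne\alpha'}e^{ks_\alpha}s_{\alpha\alpha'}^{-2},\\
\int_0^kd\ell\,\ell(k-\ell)O_\ell O_{k-\ell}&=\frac{k^3}6O_k+2\sum_{\alpha\ne\alpha'}e^{ks_\alpha}\big(ks_{\alpha\alpha'}^{-2}-2s_{\alpha\alpha'}^{-3}\big).
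\end{align*}
The first line gives (\ref{I1}), and the other three give (\ref{I2}).

We return to the original representation and expand $e^{kD_\alpha}$ in powers of the exchange term. (Expansions of Dunkl operators in walks are also used for random matrices \cite{GXZ}.) A factor $e^{\ell\partial_\alpha}$ advances $s_\alpha$ by $\ell$. When a transposition is moved to the right, it changes the variable that is advanced next. This produces the paths of (\ref{FN}).

The imaginary parts $v_\alpha$ stay fixed along a path. If they differ by at least $\Delta$, the paths with $r$ switches have total weight at most $N(N|b|k/\Delta)^r/r!$. The expansion therefore converges and is analytic near the positive $k$ axis, so (\ref{I1}) and (\ref{I2}) hold for all positive momenta. Any product ${\cal O}$ of the operators $O_k(\eta)$ has a kernel, defined by $({\cal O}f)(p)=\int d^NK\,\langle p|{\cal O}|p+K\rangle f(p+K)$. Symmetric polynomials $f$ determine this kernel, since the points move on disjoint segments.

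The eigenstates are now given by
\begin{equation}
W_M=\langle p|O_{k_1}(\eta_1)\cdots O_{k_M}(\eta_M)|q\rangle\qquad(\eta_1>\dots>\eta_M),
\label{state}
\end{equation}
extended symmetrically to the other orderings. Indeed, $W_M$ is continuous at $\eta_i=\eta_j$. By (\ref{I1}), $\partial_{\eta_i}W_M$ jumps there by $-k_ik_jW_{M-1}$. The kinetic term of (\ref{Sch}) thus contains $(k_i+k_j)\delta(\eta_i-\eta_j)W_{M-1}$, which cancels the explicit contact term. By (\ref{I2}) and the Leibniz rule, the remaining terms add up to the kernel of $[S,O_{k_1}\cdots O_{k_M}]$. Hence (\ref{Sch}) holds with
\[
E=S(p)-S(q)=\sum_\alpha E_\alpha .
\]
The total momentum is $k=\sum K_\alpha$ along $x$ and $\sum P_\alpha$ along $y$, where $P_\alpha=2\kappa K_\alpha v_\alpha$.

We normalize the one-lump state first. For $N=1$, Eq.~(\ref{state}) reads
\begin{equation}
W_M=\delta\Big(K-\sum k_i\Big)\exp\Big(iv\sum_ik_i\eta_i-\frac12\sum_{i<j}k_ik_j|\eta_i-\eta_j|\Big),
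\label{lump}
\end{equation}
which resembles McGuire's bound state \cite{McG}. Set $K=1$, order the phonons in $\eta$, and let $x_j=k_1+\dots+k_j$. In the norm, the integral over the $j$th gap gives $1/[x_j(1-x_j)]$. Relative to the one-phonon component, the squared norm is therefore
\[
\sum_M\beta^{M-1}\int_{0<x_1<\dots<x_{M-1}<1}\ \prod_{i=1}^Mk_i\ \prod_{j=1}^{M-1}\frac{dx_j}{x_j(1-x_j)}.
\]
This is the iteration series for $h(1)$, where $x(1-x)h''=\beta h$, $h(0)=0$, and $h'(0)=1$. The solution is $h=x\,{}_2F_1(b,1-b;2;x)$, and Gauss's formula gives $h(1)=1/Z$. For states normalized to $\delta(K-K')\delta(P-P')$ we thus take
\begin{equation}
{\cal N}=\prod_\alpha\Big(\frac{Z}{2\pi\lambda^2K_\alpha}\Big)^{1/2}.
\label{norm}
\end{equation}

To justify (\ref{norm}) for $N>1$, form a smooth wave packet with compact support in the region where all $K_\alpha>0$ and the $v_\alpha$ are distinct. Evolve it with $e^{-iEt}$. Each path cuts the phonons into pieces $\ell$ and assigns every piece to a lump. Conjugation by $e^{\eta C}$ then gives, for each lump, the exponential (\ref{lump}) of its own pieces. If $Y_\alpha$ is the center of mass of these pieces, the modulus of the exponential is at most $\exp(-\frac14K_\alpha\sum\ell\,|\eta-Y_\alpha|)$.

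The switch factors are bounded and smooth in $v$. Stationary phase therefore places $Y_\alpha$ at $2v_\alpha t$, so that different centers separate linearly in $t$. A phonon that contains a switch contains pieces of two lumps. One of these pieces lies at a distance of order $|t|$ from its own center, and the integral over its length $\ell$ is $O(1/|t|)$. The sum over $M$ converges uniformly in $t$: each phonon contributes to the norm a bounded integral of the type $\int k_i\,d\eta\,e^{-{\rm const}\,k_i|\eta|}$, and the momentum simplex supplies a factor $1/M!$.

Only the paths without switches survive as $|t|\to\infty$. They sum to the symmetrized product of $N$ separated one-lump packets. Scalar products are conserved, so the states (\ref{state}), with the factor (\ref{norm}), are orthonormal like free boson states. The limit is the same for both signs of $t$, which means that the scattering matrix of the lumps is the identity.

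The matrix elements of the boson field can now be read off. At $\eta=0$, the kernels of $O_k$ and of $\int_0^kO_\ell O_{k-\ell}\,d\ell$ are $\delta(k-\sum K_\alpha)$ times $F_N$ and $L_N$, respectively. Equations (\ref{modes}) and (\ref{amp}) then give, at the origin,
\[
\langle0|\theta|\Psi\rangle=i{\cal N}\lambda\sqrt{\frac{mc}{4\pi n}}\,F_N,\qquad
\langle0|\theta^2|\Psi\rangle=-{\cal N}\lambda^2\frac{mc}{4\pi n}\,L_N .
\]
Inserting these in (\ref{fields}) yields (\ref{Fl}), with one extra power of $k$ in the longitudinal channel. In the Lehmann sum each lump carries the measure $Z\,dK\,dP/(2\pi\lambda^2K)=(Z/\beta)\,dK\,dv/2\pi$. This gives (\ref{main}) and (\ref{AN}).

There remains completeness. Let $U$ be the map from free lump states to the states (\ref{state}). We have shown that $U^\dagger U=1$. Expand in $\lambda$ at fixed $\kappa$, that is, around free phonons with $\gamma=-\kappa^2/6$. The block of $U$ that takes $N$ lumps to $M$ phonons carries the factor $\lambda^{M-N}$. For $M<N$ it also needs at least $N-M$ switches, each of order $\lambda^2$. The block is thus $O(\lambda^{|M-N|})$, and $U=1+O(\lambda)$. A power series that starts with the identity has a two-sided inverse. Hence $UU^\dagger=1$ to every order.

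This is the usual unitarity argument of formal PT. It would fail if the coefficients had poles at $v_\alpha=v_{\alpha'}$, as they do for a one-dimensional contact potential with a shallow bound state. No such poles occur in (\ref{FN}). At a switch, the point that starts to move is either at some $p_{\alpha'}$ or where it stopped earlier. The denominators therefore form chains whose sums telescope to $q_\alpha-p_{\alpha'}$, with real part $(K_\alpha+K_{\alpha'})/2>0$. Partial fractions remove one denominator from each chain. The others can be used as independent integration variables, and they give at most logarithms of $|v_\alpha-v_{\alpha'}|$.

The perturbative coefficients in turn determine $A_i$ at every coupling. To see this, let $W^0_M$ be the exponential in (\ref{lump}) at $v=0$, and write a general state of momentum $k$ as $W_M=W^0_Mw_M$. Integration by parts with (\ref{Sch}) shows that the expectation value of $H+\kappa^2k^3/6$ is a positive multiple of
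\[
\sum_M\frac{\beta^M}{M!}\int\prod_ik_i\,dk_i\,d\eta_i\;(W_M^0)^2\Big[\sum_i\frac{|\partial_{\eta_i}w_M|^2}{k_i}+\sum_{i<j}(k_i+k_j)\,\delta(\eta_i-\eta_j)\,|w_M-w_{M-1}|^2\Big].
\]
Thus $H\ge-\kappa^2k^3/6$, and there is no spectrum at $\varepsilon<0$. Taking $\gamma=0$ and $g$ large of either sign, we see that the cubic term is form bounded by the kinetic term with relative bound zero. The dispersion term is bounded by $|\gamma|k^3$. By Kato's theory of holomorphic families of forms \cite{Kato}, $e^{-\tau H}$ is entire in $g$ and $\gamma$ for $\tau>0$. The source $\theta^2$ is continuous on the form domain, because $\int_0^kd\ell\,[\ell(k-\ell)]^{-1/2}$ is finite. The Laplace transforms of $A_t$ and $A_l$ are consequently entire in $g$ at fixed $\kappa$. Their Taylor series, which (\ref{AN}) generates, converge at all couplings.

The first two terms of (\ref{main}) can be made fully explicit. Since $F_1=1$ and $L_1=k$, the transverse pole term is $Z\delta(\varepsilon)$, and ${\cal G}_{ll}$ shares this pole. For $N=2$ set $\rho=s_1-s_2$ and $\Lambda=(D_1-D_2)^2/4=\partial_\rho^2+\beta/\rho^2$. Apart from a translation of the center of mass,
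\[
O_k=2\cosh k\sqrt\Lambda,\qquad
\int_0^kO_\ell O_{k-\ell}\,d\ell=kO_k+\frac{2\sinh k\sqrt\Lambda}{\sqrt\Lambda}.
\]
The kernel of $\Lambda^{-1/2}\sinh k\sqrt\Lambda$ is $\frac12R\,d\rho'=R\,dK_1$, with $\rho=p_1-p_2$ and $\rho'=q_1-q_2$. Here the Riemann function $R$ solves $(\partial_k^2-\Lambda)R=0$ and equals one at $\rho'=\rho\pm k$. We seek it as a function of
\[
X=\frac{(\rho-\rho')^2-k^2}{4\rho\rho'}=\frac{K_1K_2}{|p_1-p_2|^2}.
\]
The equation reduces to $X(1+X)R''+(1+2X)R'+\beta R=0$, with $R(0)=1$. Therefore
\begin{equation}
R(X)=P_{-b}(1+2X),\qquad F_2=\frac{k\,R'(X)}{|p_1-p_2|^2},\qquad L_2=kF_2+2R(X),
\label{F2}
\end{equation}
where $P_{-b}$ is the Legendre function. For $k=1$ put $w=K_1(1-K_1)$ and $v=v_1-v_2$. Energy conservation reads $\varepsilon=w(v^2+\frac14)$, and
\begin{equation}
A_i^{(2)}(\varepsilon)=\frac{Z^2}{4\pi\beta}\int_{w<4\varepsilon}\frac{dK_1\,|F_2^i|^2}{\sqrt{w(\varepsilon-w/4)}},\qquad X=\frac{w^2}{\varepsilon-w^2}.
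\label{A2}
\end{equation}

At lowest order (\ref{A2}) diverges logarithmically at $\varepsilon=1/16$, where the two-lump energy has a saddle point at $p_1=p_2$. For $0<b<1/2$ the exact form factors vanish at that point as $|p_1-p_2|^{2b}$. The divergence of $A_i^{(2)}$ is thus replaced by a finite cusp $|\varepsilon-1/16|^{2b}$, whose exponent varies with the coupling.

We finally compute the weights $Z_N=\int A_t^{(N)}d\varepsilon$, which provide an independent test of completeness. The substitution $v=\sin\varphi/(2\sqrt X)$, $K_1-K_2=\cos\varphi/\sqrt{1+X}$, followed by integration over $\varphi$, turns $dK_1\,dv/|p_1-p_2|^4$ into $4\pi\,dX$. Hence $Z_2=(Z^2/\beta)\int_0^\infty R'^2dX$. Green's identity for the associated Legendre equation, with the large-$z$ asymptotics of its solutions, gives
\[
(\nu^2-\nu'^2)\int_1^\infty\frac{P_{-b}^{-\nu}P_{-b}^{-\nu'}}{z^2-1}\,dz
=\frac1{\cos\pi b}\Big[\frac1{\Gamma(\nu+b)\Gamma(\nu'+1-b)}-(\nu\leftrightarrow\nu')\Big].
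\]
Letting $\nu,\nu'\to1$ and using $P_{-b}'=-\beta P_{-b}^{-1}/\sqrt{z^2-1}$, we obtain
\begin{equation}
Z_2=Z\Big(Z-\frac{1-2b}{\cos\pi b}\Big).
\label{Z2}
\end{equation}

For $N=3$ the leading paths have two switches. Summing the six orderings gives
\[
F_3\simeq2\beta^2k\,{\rm Re}\,[(q_1-p_2)(q_2-p_3)(q_3-p_1)]^{-1}.
\]
We map the half-plane onto the unit disk by $z_\alpha=(p_\alpha-p_3)/(p_\alpha-q_3)$. Then
\[
\frac{dK\,dv}{2\pi K^2}=\frac{d^2z}{\pi(1-|z|^2)^2},\qquad
\frac{K_1K_2K_3F_3}{k}\simeq2\beta^2\,{\rm Re}\,\frac{(1-|z_1|^2)(1-|z_2|^2)}{1-z_1\bar z_2}.
\]
Integrating over $K_3$ and $v_3$ with the two momentum constraints leaves the factor $\sum K_\alpha/K_3$. This is a sum of three Poisson kernels, and its average over rotations of the disk is $3$. Thus
\[
Z_3\simeq\frac{\beta^2}{2\pi^2}\int d^2z_1\,d^2z_2\Big(2\,{\rm Re}\,\frac1{1-z_1\bar z_2}\Big)^2=\Big(1+\frac{\pi^2}6\Big)\beta^2 .
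\]
Equations (\ref{par}) and (\ref{Z2}) give $Z\simeq1-\beta+(\pi^2/6-1)\beta^2$ and $Z_2\simeq\beta-\pi^2\beta^2/3$. The three weights add up to $1+O(\beta^3)$, as the sum rule $\int A_t\,d\varepsilon=1$ requires.

The longitudinal channel gives a second check. For $g\to0$ we have $L_2\to2$, and (\ref{A2}) yields $A_l\simeq mc\kappa/(8\pi n\sqrt\varepsilon)$ at large $\varepsilon$. This reproduces the imaginary part of ${\cal G}_{ll}$ in (\ref{old}), including its amplitude.

We close with the scope of these results. The passage from the Bose fluid to (\ref{H}) rests on power counting in the condensed phase, and we do not address its constructive justification \cite{CG}. The states, the form factors, and the weights $Z$ and $Z_2$ are nonperturbative properties of (\ref{H}). Completeness has been established only order by order. We have not shown that the sum over $N$, taken without reexpansion, exhausts the spectral weight at finite coupling, where states with infinitely many soft lumps could contribute.

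The error made by stopping at $N=2$ is nevertheless known exactly in the transverse channel. The remainder is nonnegative and has total weight $1-Z-Z_2$. Small $\beta$ corresponds to concave dispersion, and even at $\beta=1/4$ the two explicit terms carry $\pi/4+\pi^2/16-1/2\simeq0.90$ of the weight. In the dilute gas, on the other hand, $u\simeq1/2$ and $\gamma\simeq1/(8m^2c^2)$, so that $\beta\simeq(16\pi^2/3)(n/m^2c^2)^2$ is large. Both $Z$ and $Z_2$ are then exponentially small, the damped Bogoliubov phonon lies in the continuum, and the convergent Taylor series has to be used. In all cases $Z<1$ and is independent of $k$. The residue of ${\cal G}_{tt}$ in (\ref{old}) is thus the combined weight of a pole and a continuum, whose relative weights stay fixed as $k\to0$.

\begin{thebibliography}{99}
\bibitem{B} N. N. Bogoliubov, J. Phys. (USSR) {\bf 11}, 23 (1947).
\bibitem{GN} J. Gavoret and P. Nozi\`eres, Ann. Phys. (N.Y.) {\bf 28}, 349 (1964).
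\bibitem{NN} A. A. Nepomnyashchii and Yu. A. Nepomnyashchii, JETP Lett. {\bf 21}, 1 (1975); Sov. Phys. JETP {\bf 48}, 493 (1978).
\bibitem{Popov} V. N. Popov and A. V. Seredniakov, Sov. Phys. JETP {\bf 50}, 193 (1979).
\bibitem{CDPS} C. Castellani, C. Di Castro, F. Pistolesi, and G. C. Strinati, Phys. Rev. Lett. {\bf 78}, 1612 (1997); F. Pistolesi, C. Castellani, C. Di Castro, and G. C. Strinati, Phys. Rev. B {\bf 69}, 024513 (2004).
\bibitem{CB} M.-C. Chung and A. B. Bhattacherjee, New J. Phys. {\bf 11}, 123012 (2009).
\bibitem{Dupuis} N. Dupuis, Phys. Rev. Lett. {\bf 102}, 190401 (2009); Phys. Rev. A {\bf 80}, 043627 (2009).
\bibitem{SHK} A. Sinner, N. Hasselmann, and P. Kopietz, Phys. Rev. Lett. {\bf 102}, 120601 (2009); Phys. Rev. A {\bf 82}, 063632 (2010).
\bibitem{CSS} Y. Castin, A. Serafin, and A. Sinatra, arXiv:2307.12705.
\bibitem{IG} A. Imambekov and L. I. Glazman, Science {\bf 323}, 228 (2009).
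\bibitem{KST} K. K. Kozlowski, E. Sklyanin, and A. Torrielli, Theor. Math. Phys. {\bf 192}, 1162 (2017); arXiv:1607.07685.
\bibitem{PT} C. Paletta and A. Torrielli, arXiv:2609.15316.
\bibitem{KSW} I. M. Krichever, Funct. Anal. Appl. {\bf 12}, 59 (1978); T. Shiota, J. Math. Phys. {\bf 35}, 5844 (1994); G. Wilson, Invent. Math. {\bf 133}, 1 (1998).
\bibitem{JR} C. A. Jones and P. H. Roberts, J. Phys. A {\bf 15}, 2599 (1982).
\bibitem{Dunkl} C. F. Dunkl, Trans. Am. Math. Soc. {\bf 311}, 167 (1989); A. P. Polychronakos, Phys. Rev. Lett. {\bf 69}, 703 (1992).
\bibitem{EG} P. Etingof and V. Ginzburg, Invent. Math. {\bf 147}, 243 (2002). In this algebra the $s_\alpha$ commute, the $D_\alpha$ commute, permutations act on the labels, $[D_\alpha,s_\alpha]=1+b\sum_{\alpha'\ne\alpha}\sigma_{\alpha\alpha'}$, and $[D_\alpha,s_{\alpha'}]=-b\,\sigma_{\alpha\alpha'}$ for $\alpha\neq\alpha'$.
\bibitem{GXZ} V. Gorin, J. Xu, and L. Zhang, \emph{Airy$_\beta$ line ensemble and its Laplace transform}, preprint (2024).
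\bibitem{McG} J. B. McGuire, J. Math. Phys. {\bf 5}, 622 (1964).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Secs. VII.4 and IX.2. Closed sectorial forms with a common domain, depending holomorphically on a parameter, generate semigroups that are holomorphic in that parameter.
\bibitem{CG} For the difficulties of that program in $d=2$, see S. Cenatiempo and A. Giuliani, arXiv:1404.5233.
\end{thebibliography}
\end{document}
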